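\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\dG}{\mathbb{G}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\LogCFL}{\mathsf{LogCFL}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\Poly}{\mathsf{P}}
\newcommand{\TCZero}{\mathsf{TC}^0}
\newcommand{\Aux}{\mathsf{AuxPDA}}
\newcommand{\Pfour}{\mathsf{P4}}
\newcommand{\Cfour}{\mathsf{C4}}
\newcommand{\Turn}{\mathrm{Turn}}
\newcommand{\Flip}{\mathrm{Flip}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{The Complexity of Subset Sum in Graph Groups}
\author{Claude}
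\date{Autonomous unpublished manuscript}

\begin{abstract}
Lohrey and Zetzsche classified graph groups by the complexity of knapsack and
left the cases of subset sum and of knapsack with integer exponents open. We
give both classifications. Subset sum has four levels of complexity. It is
$\TCZero$-complete for complete graphs, $\LogCFL$-complete for all other
chordal graphs, and $\NP$-complete for graphs with an induced four-cycle. For
every remaining graph, it is complete for nondeterministic auxiliary pushdown
automata with space $O(\log^2 n)$ and polynomial running time. Knapsack with
integer exponents has the same three levels as knapsack.
\end{abstract}

\maketitle

\section{Introduction}

Myasnikov, Nikolaev, and Ushakov \cite{MNU} carried several classical
optimization problems over from the integers to an arbitrary finitely generated
group $G$. In the problems that concern us, one is given words representing
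$g_1,\ldots,g_k,g\in G$ and has to decide whether
\begin{equation}\label{eq-main}
 g_1^{x_1}\cdots g_k^{x_k}=g
\end{equation}
has a solution. The exponents range over $\{0,1\}$ in \emph{subset sum}, over
$\N$ in \emph{knapsack}, and over $\Z$ in \emph{integer-valued knapsack}.

We study these problems for graph groups, also called right-angled Artin
groups. The graph group $\dG(\Gamma)$ has a generator for each vertex of the
finite simple graph $\Gamma$ and a commutation relation for each edge. Let
$\Pfour$ be the path and $\Cfour$ the cycle with four vertices. Graphs that have
neither as an induced subgraph are called \emph{transitive forests}. The main
theorem of Lohrey and Zetzsche \cite{LZ} (see also \cite{LZ18}) states that
knapsack for $\dG(\Gamma)$ is $\TCZero$-complete if $\Gamma$ is complete,
$\LogCFL$-complete if $\Gamma$ is any other transitive forest, and
$\NP$-complete otherwise. For subset sum, they obtained the same answer when
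$\Gamma$ is a transitive forest or has an induced $\Cfour$ \cite{LZ16,LZ}. This
leaves all graphs with an induced $\Pfour$ and no induced $\Cfour$. In
\cite[Section~8]{LZ} they ask whether subset sum and integer-valued knapsack
are $\NP$-hard for $\dG(\Pfour)$.

\subsection*{Contributions.}
We determine the complexity of both problems for every graph group. For subset
sum, a fourth class appears. Let $\Aux(s(n))$ be the class of languages accepted
by nondeterministic auxiliary pushdown automata in space $O(s(n))$ and
polynomial time. Thus $\Aux(\log n)=\LogCFL$. A graph is \emph{chordal} if it
has no induced cycle of length at least four.

\begin{thm}\label{thm-main}
Let $\Gamma$ be a non-empty graph. Subset sum for $\dG(\Gamma)$ is
\begin{enumerate}[label=(\roman*)]
\item $\TCZero$-complete if $\Gamma$ is complete,
\item $\LogCFL$-complete if $\Gamma$ is chordal and not complete,
\item $\Aux(\log^2 n)$-complete if $\Gamma$ is not chordal and has no induced $\Cfour$,
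\item $\NP$-complete if $\Gamma$ has an induced $\Cfour$.
\end{enumerate}
\end{thm}

Parts (i) and (iv), the lower bound in (ii), and the upper bound in (ii) for
transitive forests are from \cite{LZ16,LZ}. We prove the upper bound in (ii) for
all chordal graphs (Theorem~\ref{thm-chordal}) and both bounds in (iii)
(Theorem~\ref{thm-middle}).

In particular, subset sum for $\dG(\Pfour)$ is in $\LogCFL\subseteq\Poly$,
although knapsack is $\NP$-complete for this group. The smallest graph in case
(iii) is the pentagon. In this case subset sum can be solved in time
$n^{O(\log n)}$, whereas a polynomial time algorithm would solve 3SAT with $v$
variables in time $2^{O(\sqrt v)}$ (Corollary~\ref{cor-time}).

The second question of \cite{LZ} has a positive answer.

\begin{thm}\label{thm-integer}
Let $\Gamma$ be a non-empty graph. Integer-valued knapsack for $\dG(\Gamma)$ is
$\TCZero$-complete if $\Gamma$ is complete, $\LogCFL$-complete if $\Gamma$ is
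any other transitive forest, and $\NP$-complete otherwise.
\end{thm}

\subsection*{Overview of the proofs.}
As in \cite{FNU,KLZ,LZ}, we pass to the question of whether an acyclic automaton
accepts a word that represents $1$. For the upper bounds, we show that such a
word can be bracketed so that every bracketed factor is a product of few powers
of generators. If $\Gamma$ is chordal, a constant number of powers suffices. If
$\Gamma$ has no induced $\Cfour$, then $O(\log n)$ powers suffice. Each power
takes $O(\log n)$ bits, and a shift-reduce parser gives the two space bounds.

The main work is the lower bound in (iii). We show that the graph group of any
cycle of length at least five can simulate $k$ registers together with a
pushdown, at a cost of $2^{O(k)}$ operations per step. The register contents are
kept as exponents of generators. A recursion resembling the Towers of Hanoi
keeps moving them to other generators, so that each becomes accessible in turn.
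The automaton has to guess a content when it retrieves it. The difficulty is to
ensure that wrong guesses never compensate for each other, and this is where the
cycle is needed. Taking $k=\lceil\log n\rceil$ registers of $O(\log n)$ bits
matches the upper bound.

For Theorem~\ref{thm-integer}, we use that $u^xv^x=(uv)^x$ has only the
solutions $x=0$ and $x=1$ when $u,v$ are free generators. This lets us force
selected integer exponents to be Boolean.

\subsection*{Related work.}
Subset sum is in $\Poly$ \cite{MNU}, and indeed in $\LogCFL$ \cite{Loh}, for
hyperbolic groups, and it is in $\mathsf{NL}$ for virtually nilpotent groups
\cite{KLZ}. Free products with amalgamation over finite subgroups are treated in
\cite{FNU}. Knapsack for graph groups stays in $\NP$ when the graph is part of
the input \cite{LSW}. Chordality is known to characterize the graph groups that
are coherent \cite{Droms}. By \cite{KWM} and a recent result of Kazachkov
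\cite{Kaz}, it also characterizes those with decidable subgroup membership.

Our upper bound in (iii) combines two known geometric facts, of which we prove
the versions we need. First, if $\Gamma$ has no induced $\Cfour$, then
$\dG(\Gamma)$ is hyperbolic with respect to the set of all powers of generators;
see Charney and Farber \cite{CF} and Genevois \cite{Gen}. Second, loops in
hyperbolic spaces have triangulations with diagonals of logarithmic length; see
\cite{Gro,Gil}. Running times of the form $n^{O(\log n)}$, with matching
conditional lower bounds, were found for intersection graphs in the hyperbolic
plane by Kisfaludi-Bak \cite{KB}. The classes $\Aux(\log^k n)$ were studied by
Allender et al.\ \cite{ACLPT} in connection with satisfiability of formulas of
polylogarithmic treewidth.

\section{Subset Sum and Acyclic Automata}

Let $G$ be generated by the finite set $A$. In all problems, $G$ is fixed and
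its elements are given by words over $A^{\pm1}=A\cup A^{-1}$. Lower bounds pass
from a finitely generated subgroup to the whole group, by substituting words for
generators. Reductions are logspace many-one reductions, except that for
$\TCZero$ we follow the conventions of \cite{LZ}. Logarithms are to base two,
and $[i,j]=\{i,\ldots,j\}$.

An \emph{acyclic automaton} has states $[1,N]$ with $N\ge2$, initial state $1$,
final state $N$, and finitely many transitions $(p,w,q)$ with $p<q$ and
$w\in(A^{\pm1})^*$. The \emph{membership problem for acyclic automata} asks
whether a given acyclic automaton accepts a word that represents $1$ in $G$.
Subset sum reduces to this problem: offer the choice between $g_i$ and the empty
word for $i=1,\ldots,k$, and then read $g^{-1}$. A converse for graph groups is
given in Proposition~\ref{prop-acyclic}.

\section{Syllables and Graph Groups}

Let $\Gamma$ be a finite simple graph with vertex set $A$ and let
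\[ G=\dG(\Gamma)=\langle A\mid ab=ba \text{ for all edges }\{a,b\}\rangle. \]
The \emph{star} $\st(a)$ consists of $a$ and its neighbors. Two vertices are
\emph{distant} if they are neither equal nor adjacent. We write $\omega$ for the
maximal size of a clique in $\Gamma$.

A \emph{syllable} is a formal power $a^e$ with $a\in A$ and
$e\in\Z\setminus\{0\}$. In a sequence of syllables, a \emph{swap} exchanges two
consecutive syllables with adjacent generators. A \emph{merge} replaces
consecutive syllables $a^e,a^f$ by $a^{e+f}$, or deletes them if $e+f=0$. A
sequence is \emph{reduced} if any two syllables with the same generator $a$ are
separated by a syllable whose generator is distant from $a$.

\begin{thm}[Green \cite{Green}]\label{thm-green}
Every sequence of syllables can be made reduced by swaps and merges. Two reduced
sequences represent the same element of $G$ if and only if they are related by
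swaps.
\end{thm}

Hence the length $\|g\|$ of a reduced sequence for $g$ is well defined, and so
is the set $\supp(g)$ of generators occurring in it. A sequence for $g$ is
reduced exactly if its length is minimal, so $\|gh\|\le\|g\|+\|h\|$. For
$B\subseteq A$, the subgroup $\langle B\rangle$ consists of the elements with
support in $B$, and it is the graph group of the subgraph induced by $B$. A
reduced sequence whose generators form a clique has length at most $\omega$.

\subsection*{Addresses}
Fix $p\in\N$, where $p=0$ is allowed. Consider a product
$w=b_1^{e_1}\cdots b_r^{e_r}$ with $b_i\in A$ and $e_i\in\Z$. The
\emph{address} of its $i$-th factor is the residue in $\Z/p\Z$ of the sum of all
$e_j$ such that $j<i$ and $b_j$ is distant from $b_i$. For $a\in A$ and
$\rho\in\Z/p\Z$, let $\lambda_{a,\rho}(w)\in\Z$ be the sum of the exponents of
the factors with generator $a$ and address $\rho$.

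\begin{lem}\label{lem-address}
The number $\lambda_{a,\rho}(w)$ depends only on the element of $G$ represented
by $w$. In particular, it is $0$ if $w$ represents $1$.
\end{lem}
\begin{proof}
Factors with exponent $0$ have no effect, and a swap changes no address. The two
factors in a merge have the same address, which the merged factor inherits, and
the other addresses are unchanged. Now apply Theorem~\ref{thm-green}.
\end{proof}

These numbers are the coordinates of a homomorphism from $G$ to the wreath
product $\Z\wr(\Z/p\Z)$.

\subsection*{Markers}
Encoding states by conjugates of a generator is a device from \cite{LS,LZ}. The
following form works in every non-abelian graph group.

\begin{lem}\label{lem-markers}
Let $s,t\in A$ be distant and $N\ge1$. Let $\varphi$ be the endomorphism of $G$
that maps $t$ to $t^{N+1}$ and fixes the other generators, and let
$\alpha_q=t^qst^{-q}$ for $q\in[1,N]$. Then $\varphi$ is injective, and
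$\alpha_1,\ldots,\alpha_N$ are a basis of a free group $F$. Moreover, there is a
homomorphism $\pi\colon\langle\varphi(G),F\rangle\to F$ that is trivial on
$\varphi(G)$ and the identity on $F$.
\end{lem}
\begin{proof}
The map $\varphi$ preserves reduced sequences, so it is injective. In the free
group $\langle s,t\rangle$, the elements whose exponent sum in $t$ is divisible
by $N+1$ form a subgroup $K$ with Schreier basis
$t^{N+1},s,\alpha_1,\ldots,\alpha_N$. Deleting all generators except $s$ and $t$
fixes $F$ and maps $\varphi(G)$ into $\langle s,t^{N+1}\rangle$. Compose this
map with the projection $K\to F$ that deletes the basis elements $s$ and
$t^{N+1}$.
\end{proof}

\begin{prop}\label{prop-acyclic}
If $\Gamma$ is not complete, then the membership problem for acyclic automata
over $G$ reduces to subset sum for $G$.
\end{prop}
\begin{proof}
Let the automaton have $N$ states and apply Lemma~\ref{lem-markers}. List the
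transitions by increasing source state and replace $(p,w,q)$ by
$\alpha_p\varphi(w)\alpha_q^{-1}$. The target is $\alpha_1\alpha_N^{-1}$. The
transitions of a path from $1$ to $N$ with label $w$ occur in the list in the
right order, and their product is $\alpha_1\varphi(w)\alpha_N^{-1}$. This is the
target if and only if $w=1$ in $G$.

It remains to see that every solution selects such a path. Apply $\pi$ and
compare the exponent sums of $\alpha_q$. This shows that among the selected
transitions, the out-degree minus the in-degree of $q$ is $1$ for $q=1$, is $-1$
for $q=N$, and is $0$ otherwise. So the selection is an edge-disjoint union of a
path from $1$ to $N$ and of cycles. The automaton has no cycles.
\end{proof}

\section{$\LogCFL$ and $\Aux(\log^2n)$}

An \emph{auxiliary pushdown automaton} is a nondeterministic Turing machine with
a two-way input tape, a work tape, and a pushdown. Only the work tape counts as
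space. Recall that the class $\Aux(s(n))$ also requires polynomial running time.
For $s(n)\in\{\log n,\log^2n\}$ it is closed under logspace reductions.
Sudborough \cite{Sud} proved $\Aux(\log n)=\LogCFL$, and Cook \cite{Cook} proved
that for $s(n)\ge\log n$, space $s(n)$ on an auxiliary pushdown automaton can be
simulated in deterministic time $2^{O(s(n))}$.

Both of our upper bounds use the same machine. A \emph{parse} of a non-empty
word over $A^{\pm1}$ is a binary tree whose leaves, from left to right, are the
letters of the word. Each node represents the product $g\in G$ of the leaves
below it. The \emph{width} of the parse is the largest $\|g\|$ that occurs.

\begin{lem}\label{lem-parser}
Let $L(n)$ be a positive constant or of the form $c\lceil\log n\rceil+c'$ with
positive integers $c,c'$. Suppose that every word of length $n\ge1$ that
represents $1$ in $G$ has a parse of width at most $L(n)$. Then the membership
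problem for acyclic automata over $G$, and hence subset sum for $G$, belongs to
$\Aux(L(n)\log n)$.
\end{lem}
\begin{proof}
On an input of size $n$, every path label has length at most $n$. The machine
guesses a path letter by letter. Its pushdown holds reduced sequences of at most
$L(n)$ syllables, with exponents in binary. It has two kinds of moves. It may
push the next letter of the path. Or it may pop two sequences, compute a reduced
sequence for their product on the work tape, and push the result, provided that
this has at most $L(n)$ syllables. It accepts if the path has reached the final
state and the pushdown is empty or holds only the empty sequence.

The product of the pushdown entries always equals the label read so far, so the
machine accepts only if some path label represents $1$. Conversely, it can
follow a parse of such a label. Swaps and merges do not increase the sum of the
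absolute values of the exponents, so all exponents lie in $[-n,n]$. Thus space
$O(L(n)\log n)$ suffices. There are at most $2n$ moves, each taking polynomial
time.
\end{proof}

For the lower bound, we replace the pushdown by the free group $F_2$ with basis
$a,b$. A \emph{valence automaton} over $F_2$ is a finite automaton whose
transitions also carry elements of $F_2$; a run is accepting only if these
multiply to $1$. Building on Kambites \cite{Kam}, it is shown in
\cite[Section~6.5]{LZ} that every context-free language is accepted by such an
automaton in which each non-empty word $w$ of the language has an accepting run
of length $O(|w|)$.

\begin{lem}\label{lem-machine}
Let $K\in\Aux(\log^2n)$. There are a constant $c$, a polynomial $t$, and a
nondeterministic Turing machine $\cM$ with an input tape and one work tape,
whose transitions have labels in $\{1,a^{\pm1},b^{\pm1}\}$, such that the
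following holds. A word $w$ of length $n\ge2$ is in $K$ if and only if $\cM$ has
an accepting computation on $w$ that has exactly $t(n)$ steps, stays within the
first $c\lceil\log n\rceil^2$ positions of the work tape, and whose labels
multiply to $1$.
\end{lem}
\begin{proof}
We may assume that the auxiliary pushdown automaton for $K$ begins by pushing a
bottom marker, accepts with empty pushdown, and inspects the pushdown only by
popping a guessed symbol. The sequences of push and pop operations that lead
from the empty pushdown to the empty pushdown form a context-free language. Take
a valence automaton for it as above. The machine $\cM$ simulates the given
automaton without its pushdown, and feeds the pushdown operations to the valence
automaton, which it keeps in its finite control. Finally, split transitions so
that the labels have length at most one, and add an idle loop with label $1$ to
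the accepting state.
\end{proof}

\section{$\LogCFL$-completeness}

\begin{thm}\label{thm-chordal}
If $\Gamma$ is chordal and not complete, then subset sum for $\dG(\Gamma)$ is
$\LogCFL$-complete.
\end{thm}

Call $g\in G$ a \emph{clique element} if $\supp(g)$ is a clique, possibly empty.
A sequence $g_1,\ldots,g_r$ of clique elements is \emph{separated} if
$\supp(g_i)\cup\supp(g_{i+1})$ is not a clique for any $i\in[1,r-1]$.

\begin{lem}\label{lem-separated}
Let $\Gamma$ be chordal. The product of a separated sequence of length $r\ge2$
is not a clique element.
\end{lem}
\begin{proof}
We use induction on $|A|$. If $A$ is empty, there is no such sequence.
Otherwise, by a theorem of Dirac \cite{Dirac}, there is a vertex $v$ whose star
is a clique. The presentation shows that $G=H*_CB$, where
\[ H=\langle A\setminus\{v\}\rangle,\qquad B=\langle\st(v)\rangle,\qquad
   C=\langle\st(v)\setminus\{v\}\rangle. \]
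Every clique element lies in $H$ or in $B$. If all $g_i$ lie in $H$, the claim
follows by induction. So assume that some $g_i$ has $v$ in its support. Each
such $g_i$ lies in $B\setminus C$, and no two of them are consecutive.

Consider a maximal block of consecutive $g_i$ that lie in $H$. We claim that its
product is not in $C$. If the block has length at least two, this holds by
induction, because $C$ consists of clique elements. If it is a single element,
then it stands next to an element of $B$, and separatedness prevents it from
lying in $C$.

Thus $g_1\cdots g_r$ is a product of at least two factors that come alternately
from $H\setminus C$ and $B\setminus C$. By the normal form theorem for
amalgamated products \cite[Section~IV.2]{LySch}, it lies neither in $H$ nor in
$B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-chordal}]
Since $G$ contains $F_2$, hardness follows from \cite[Theorem~6.1]{LZ}. Let $w$
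be a non-empty word that represents $1$. Its letters form a sequence of clique
elements with product $1$. As long as such a sequence has length at least two,
it is not separated, by Lemma~\ref{lem-separated}. So we can replace two
consecutive members by their product, which is again a clique element. This
builds a parse of $w$ of width at most $\omega$, and Lemma~\ref{lem-parser}
applies.
\end{proof}

\section{$\Aux(\log^2n)$-completeness}

\begin{thm}\label{thm-middle}
If $\Gamma$ has no induced $\Cfour$ and is not chordal, then subset sum for
$\dG(\Gamma)$ is $\Aux(\log^2n)$-complete.
\end{thm}

The upper bound is Proposition~\ref{prop-upper} and the lower bound is
Proposition~\ref{prop-lower}.

\subsection{$\Aux(\log^2n)$-membership}
In this subsection, $\Gamma$ is any non-empty graph without an induced $\Cfour$.
Call $f$ a \emph{prefix} of $g$, written $f\preceq g$, if
$\|f\|+\|f^{-1}g\|=\|g\|$. This relation is transitive by the triangle
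inequality. Let $\beta(g,h)$ be the maximum of $\|f\|$ over all common prefixes
$f$ of $g$ and $h$.

\begin{lem}\label{lem-beta}
For all $g,g',h\in G$ and $b\in A^{\pm1}$, we have
\begin{enumerate}[label=(\alph*)]
\item $\|g^{-1}h\|\le\|g\|+\|h\|-2\beta(g,h)$,
\item $\beta(g,gb)\ge\max\{\|g\|,\|gb\|\}-1$,
\item $\beta(g,g')\ge\min\{\beta(g,h),\beta(h,g')\}-\omega$.
\end{enumerate}
\end{lem}
\begin{proof}
For (a), use $\|g^{-1}h\|\le\|f^{-1}g\|+\|f^{-1}h\|$ for a common prefix $f$.

For (b), we may assume $\|gb\|\le\|g\|$ by symmetry. Then appending $b$ to a
reduced sequence for $g$ gives a sequence that is not reduced. So, after swaps,
the sequence for $g$ ends in a syllable with the same generator as $b$. The
product of the other $\|g\|-1$ syllables is a common prefix of $g$ and $gb$.

For (c), it suffices to show that any two prefixes $f_1,f_2$ of $h$ have a
common prefix $f$ with $\|f\|\ge\min\{\|f_1\|,\|f_2\|\}-\omega$. Concatenating
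reduced sequences for $f_i$ and $f_i^{-1}h$ gives a reduced sequence $\sigma_i$
for $h$. By Theorem~\ref{thm-green}, we can view $\sigma_1$ and $\sigma_2$ as
two orderings of one set of syllable occurrences, such that occurrences on whose
order they disagree have adjacent generators. Let $J_i$ be the set of
occurrences in the initial part of $\sigma_i$ that represents $f_i$.

If an occurrence in $J_1\setminus J_2$ precedes one in $J_1\cap J_2$ in
$\sigma_1$, then it follows it in $\sigma_2$. Hence swaps move $J_1\cap J_2$ to
the front of $\sigma_1$, and likewise of $\sigma_2$. The two orderings of
$J_1\cap J_2$ represent the same element $f$. It is a common prefix of $f_1$ and
$f_2$, and $\|f\|=|J_1\cap J_2|$.

The two orderings also disagree on every pair consisting of an occurrence in
$J_1\setminus J_2$ and one in $J_2\setminus J_1$. So every generator in the
first set is adjacent to every generator in the second. If both sets contained
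two distant generators, these four would induce a $\Cfour$. Thus the generators
of one set, say $J_1\setminus J_2$, form a clique. After the swaps, this set is
a factor of a reduced sequence, so it has at most $\omega$ elements. Therefore
$\|f\|\ge\|f_1\|-\omega$.
\end{proof}

\begin{prop}\label{prop-upper}
If $\Gamma$ has no induced $\Cfour$, then subset sum for $\dG(\Gamma)$ belongs
to $\Aux(\log^2n)$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem-parser}, it suffices to find, for a word $b_1\cdots b_n$ that
represents $1$, a parse of width at most $2\omega\lceil\log n\rceil+2$. Let
$g_i=b_1\cdots b_i$ for $i\in[0,n]$. Call an interval $[i,j]$ with $i<j$
\emph{admissible} if $\|g_l\|\ge\max\{\|g_i\|,\|g_j\|\}$ whenever $i<l<j$. Since
$g_0=g_n=1$, the interval $[0,n]$ is admissible. If $[i,j]$ is admissible and
$j\ge i+2$, choose $l$ with $i<l<j$ such that $\|g_l\|$ is minimal. Then $[i,l]$
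and $[l,j]$ are admissible. Splitting recursively yields a parse whose nodes
represent elements $g_i^{-1}g_j$ with $[i,j]$ admissible.

Leaves have syllable length $1$. So let $j\ge i+2$ and
$r=\max\{\|g_i\|,\|g_j\|\}$. By Lemma~\ref{lem-beta}(b), we have
$\beta(g_l,g_{l+1})\ge r-1$ for all $l\in[i,j-1]$. Halving the interval
repeatedly and using Lemma~\ref{lem-beta}(c) gives
$\beta(g_i,g_j)\ge r-1-\omega\lceil\log n\rceil$. Now Lemma~\ref{lem-beta}(a)
shows $\|g_i^{-1}g_j\|\le2\omega\lceil\log n\rceil+2$.
\end{proof}

\subsection{Schedules}
Fix $m\ge5$. From here to the end of Section~\ref{sec-hardness}, $G$ is the
graph group of the cycle of length $m$. Its generators are $a_u$ for
$u\in\Z/m\Z$, and $a_u$ commutes with $a_{u\pm1}$. We call the indices $u$
\emph{colors}, and use the terms adjacent and distant for them as well.

We manipulate a list of \emph{cells}, where each cell $c$ has a color $\chi(c)$.
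There are two operations. To \emph{open} a cell is to put a new cell on top of
the list, and to \emph{close} a cell is to remove it from the list. A cell is
\emph{live} while it is in the list. Note that a cell lies above another exactly
if it was opened later. Closing $c$ is \emph{legal} if all cells above $c$ have
colors adjacent to $\chi(c)$. Later, each cell will stand for a power of
$a_{\chi(c)}$, and legality will mean that this power can be moved to the end of
the word and cancelled.

For a color $u$ and $\eps\in\{1,-1\}$, a list has \emph{type} $(u,\eps)$ if its
colors from bottom to top are
\[ u+\eps,\ u-\eps,\ u+\eps,\ u-\eps,\ \ldots \]
All of these are adjacent to $u$. We define procedures $\Turn_j(u,\eps)$ and
$\Flip_j(u,\eps)$. They are called when the top $j$ cells have type $(u,\eps)$,
and they do not touch the cells below. For $j=0$ they do nothing. For $j\ge1$,
the lowest of the $j$ cells is the \emph{base} of the call. It has color
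$u+\eps$, and the cells above it have type $(u,-\eps)$.

\medskip\noindent
The procedure $\Turn_j(u,\eps)$ does the following.
\begin{enumerate}
\item Call $\Turn_{j-1}(u-i\eps,-\eps)$ for $i=0,\ldots,m-4$.
\item Call $\Flip_{j-1}(u+3\eps,-\eps)$.
\item Close the base. Then open a cell of color $u+2\eps$ if $j$ is odd, and of
color $u$ if $j$ is even.
\end{enumerate}
The procedure $\Flip_j(u,\eps)$ does the following.
\begin{enumerate}
\item Call $\Turn_{j-1}(u-i\eps,-\eps)$ for $i=0,\ldots,m-5$.
\item Call $\Flip_{j-1}(u+4\eps,-\eps)$.
\end{enumerate}
We refer to step (3) of a $\Turn$ as a \emph{transfer}, and to the calls in
steps (1) and (2) as the \emph{children} of a call. The recursion is modeled on
a walk along a circle in the hyperbolic plane tiled by right-angled $m$-gons,
where the live cells are the lines of the tiling that separate the walker from
the center. The proofs do not use this picture.

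\begin{lem}\label{lem-types}
After $\Turn_j(u,\eps)$ the top $j$ cells have type $(u+\eps,\eps)$, and after
$\Flip_j(u,\eps)$ they have type $(u+2\eps,-\eps)$. All recursive calls find the
required type, and all closings are legal. Moreover, $\Turn_j(u,\eps)$ closes
each of the $j$ cells on which it is started.
\end{lem}
\begin{proof}
We use induction on $j$. In $\Turn_j(u,\eps)$, step (1) takes the top $j-1$
cells from type $(u,-\eps)$ to type $(u-(m-3)\eps,-\eps)=(u+3\eps,-\eps)$. Step
(2) takes them to type $(u+\eps,\eps)$. Their colors are now adjacent to the
color $u+\eps$ of the base, so closing the base is legal. The new cell extends
the pattern of type $(u+\eps,\eps)$. The other $j-1$ initial cells are closed by
the first child.

In $\Flip_j(u,\eps)$, the top $j-1$ cells reach type $(u+4\eps,-\eps)$ and then
type $(u+2\eps,\eps)$. Together with the base, the colors are
$u+\eps,u+3\eps,u+\eps,\ldots$, which is type $(u+2\eps,-\eps)$.
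\end{proof}

For $k,T\ge1$, the \emph{schedule} $S(k,T)$ is the following sequence of
operations. First, open $k$ cells that form a list of type $(0,1)$. Then execute
the \emph{top-level} calls $\Turn_k(i,1)$ for $i=0,\ldots,mT-1$. Finally, close
the remaining cells from top to bottom. We group the top-level calls into $T$
\emph{rounds} of $m$ calls each. Every call has at most $m-2$ children, so the
schedule has length $2^{O(k)}T$.

A cell is \emph{outer} if it is closed in the transfer of a top-level call,
\emph{inner} if it is closed in any other transfer, and \emph{final} otherwise.
For a cell $c$, let $P(c)$ be the set of cells that are live when $c$ is closed
and whose color is distant from $\chi(c)$. The next lemma is the heart of the
construction.

\begin{lem}\label{lem-distinct}
If $c$ is an inner cell, then $P(c)\ne\emptyset$. If $c$ and $c'$ are distinct
inner cells of the same color, then $P(c)\ne P(c')$.
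\end{lem}
\begin{proof}
To every call $X$ with $j\ge1$ we assign a cell, its \emph{guard}. The guard of
a $\Turn$ is its base. The guard of a $\Flip$ is the guard of its caller. A
$\Flip$ is always the last child of its caller, and it ends when its own last
child returns. Hence, by induction on the depth of the call:
\begin{enumerate}[label=(\alph*)]
\item The guard of $X$ is live while the children of $X$ run, and it is closed
by the first operation after the last child of $X$ has returned.
\item The guard of $\Turn_j(u,\eps)$ has color $u+\eps$, and the guard of
$\Flip_j(u,\eps)$ has color $u+2\eps$.
\end{enumerate}
For (b), observe that the formula assigns the color $u+\eps$ to the last child
$\Flip_{j-1}(u+3\eps,-\eps)$ of a $\Turn$, and the color $u+2\eps$ to the last
child $\Flip_{j-1}(u+4\eps,-\eps)$ of a $\Flip$.

An inner cell $c$ is closed in the transfer of a child of some call $X$, which
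we call the \emph{host} of $c$. Let $X$ have arguments $(u,\eps)$. The cells
with host $X$ have the pairwise different colors
\[ u-\eps,\ u-2\eps,\ \ldots,\ u-r\eps, \]
where $r=m-3$ if $X$ is a $\Turn$ and $r=m-4$ if $X$ is a $\Flip$. They differ
from the color of the base of $X$ by $2\eps,\ldots,(r+1)\eps$. If $X$ is a
$\Flip$, they differ from the color of its guard by $3\eps,\ldots,(m-2)\eps$. So
in both cases, $P(c)$ contains the base and the guard of $X$. In particular,
$P(c)\neq\emptyset$. When $c$ is closed, the base of $X$ lies directly below
$c$, and by legality no cell of $P(c)$ lies above $c$. Therefore the base of $X$
is the most recently opened cell of $P(c)$.

Now suppose that $c\ne c'$ are inner cells with the same color and
$P(c)=P(c')$, where $c$ is closed first. Let $X$ and $X'$ be their hosts. The
guard of $X$ belongs to $P(c')$, so it is closed later than $c'$. By (a), $c'$
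is closed while the children of $X$ run. Thus $X'$ is $X$ or a proper descendant
of $X$. In the first case, $c$ and $c'$ have different colors. In the second
case, the base of $X'$ lies above the base of $X$, so $P(c)$ and $P(c')$ have
different most recently opened cells. Both cases are contradictory.
\end{proof}

The schedule can be generated in space $O(k+\log T)$, in the form of
instructions ``open a cell of color $u$'' and ``close the $j$-th cell from the
top''. Indeed, apart from the counter for the top-level calls, each level of the
recursion needs a constant number of bits. We number the cells $1,\ldots,M$ in
the order of their opening. One further counter suffices to follow the position
of a given cell through the schedule. So within the same space bound we can find
out when a cell is closed, whether it is inner, outer, or final, and whether it
belongs to a given set $P(c)$.

\subsection{Storing numbers in cells}
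We turn the sets $P(c)$ into addresses by the usual fingerprinting with a small
prime. Let $\nu(c)=\sum_{d\in P(c)}2^d$. Consider the numbers $\nu(c)$ for inner
cells $c$, and the differences $\nu(c)-\nu(c')$ for distinct inner cells of the
same color. By Lemma~\ref{lem-distinct}, these at most $M^2$ numbers are
non-zero. Each has absolute value less than $2^{M+1}$, and thus at most $M$
prime divisors. Let $p$ be the least prime that divides none of them. It is
among the first $M^3+1$ primes, so $p\le M^{O(1)}$, and $p$ can be found in
space $O(k+\log T)$. For each cell $d$, let $\tau(d)\in[0,p-1]$ be the remainder
of $2^d$ modulo $p$.

A \emph{filling} of the schedule consists of integers $x(c),x'(c)$ for every
inner cell $c$, and integers $y_r,z_r$ for every round $r\in[1,T]$. For all
other cells we set $x(c)=x'(c)=0$. The \emph{word of the filling} is obtained by
going through the schedule and writing
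\begin{itemize}
\item $a_{\chi(c)}^{\tau(c)+p\,x(c)}$ when $c$ is opened,
\item $a_{\chi(c)}^{-\tau(c)-p\,x'(c)}$ when $c$ is closed,
\item $a_0^{p\,y_r}$ before the first and $a_2^{p\,z_r}$ before the third
top-level call of round $r$.
\end{itemize}
The factors in the last item are the \emph{round factors}. When they are
written, the list has type $(0,1)$ and $(2,1)$, respectively. So the color of a
round factor is adjacent to the colors of all cells that are live at that time.

\begin{lem}\label{lem-filling}
The word of a filling represents $1$ in $G$ if and only if $x(c)=x'(c)$ for all
inner cells $c$ and $\prod_{r=1}^Ta^{y_r}b^{z_r}=1$ in $F_2$.
\end{lem}
\begin{proof}
Let $W$ be the word. First assume that $x(c)=x'(c)$ for all $c$. We claim that
at every moment, the part of $W$ written so far equals in $G$ the product of the
round factors written so far, followed by the product of
$a_{\chi(c)}^{\tau(c)+p\,x(c)}$ over the live cells from bottom to top. Opening
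a cell clearly preserves this. Closing a cell preserves it by legality. A round
factor preserves it because it commutes with the factors of all live cells.
Hence $W=\prod_ra_0^{p\,y_r}a_2^{p\,z_r}$ in $G$. Since $0$ and $2$ are distant,
$a_0^p$ and $a_2^p$ are a basis of a free group. This proves the lemma under our
assumption.

It remains to show that $W=1$ implies the assumption. We compute the addresses
in $W$ modulo $p$. The two factors of a closed cell together contribute $0$
modulo $p$ to the exponent sum of their generator, and so does each round
factor. Thus the address of a factor with generator $a_u$ is the sum of
$\tau(d)$ over the live cells $d$ whose color is distant from $u$. In
particular, round factors have address $0$.

Let $c$ and $d$ be cells with distant colors. If $d$ is live when $c$ is opened,
then by legality $d$ cannot be closed before $c$. If $d$ is opened while $c$ is
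live, then it must be closed before $c$. So $d$ is live at the opening of $c$ if
and only if $d\in P(c)$. Hence both factors of $c$ have address
$\nu(c)\bmod p$, and their exponents add up to $p\,(x(c)-x'(c))$. This sum is
$0$ unless $c$ is inner.

Now let $c$ be inner, $u=\chi(c)$, and $\rho=\nu(c)\bmod p$. By the choice of
$p$, we have $\rho\neq0$, and no other inner cell of color $u$ has address
$\rho$. Therefore $\lambda_{a_u,\rho}(W)=p\,(x(c)-x'(c))$. If $W=1$, then
Lemma~\ref{lem-address} gives $x(c)=x'(c)$.
\end{proof}

\subsection{$\Aux(\log^2n)$-hardness}\label{sec-hardness}

\begin{prop}\label{prop-lower}
For every $m\ge5$, subset sum for the graph group of the cycle of length $m$ is
$\Aux(\log^2n)$-hard.
\end{prop}
\begin{proof}
Let $K\in\Aux(\log^2n)$, let $\cM$ and $t$ be as in Lemma~\ref{lem-machine}, and
let $w$ be an input of length $n\ge2$. By Proposition~\ref{prop-acyclic}, it
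suffices to construct in logspace an acyclic automaton $\cB$ that accepts a word
representing $1$ if and only if $w\in K$.

We use the schedule $S(k,T)$ with $k=\lceil\log n\rceil$ and $T=t(n)$. Its
length and the prime $p$ are polynomial in $n$. Cut the permitted part of the
work tape of $\cM$ into $k$ blocks of length $O(\log n)$. Encode the content of
a block by a number in $[0,D]$, where $D$ is polynomial in $n$ and $0$ encodes
the blank block.

Give every cell a \emph{track} in $[1,k]$. The first $k$ cells get the tracks
$1,\ldots,k$, and the cell opened in a transfer inherits the track of the cell
just closed. Track $i$ will carry block $i$. The track of a cell can be computed
in logspace by following the transfers.

By Lemma~\ref{lem-types}, a top-level call closes all cells that are live at its
start. This has two consequences. First, every round contains a transfer on
every track. Second, a cell that is live during a top-level call is closed in
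this call or the next one, unless it is final. Since each top-level call closes
exactly one outer cell, at most two outer cells are live at any time.

The automaton $\cB$ goes through the schedule. At the start of round $r$, it
guesses a transition $\delta_r$ of $\cM$. When a cell $c$ is opened, it guesses
a number $X(c)\in[0,D]$, and when a non-final cell $c$ is closed, it guesses a
number $X'(c)\in[0,D]$. It keeps track of the state and the head positions of
$\cM$ determined by the transitions $\delta_r$, and it checks the following.
\begin{enumerate}[label=(\alph*)]
\item Each $\delta_r$ fits the current state and input symbol, the heads stay in
their permitted ranges, and $\delta_T$ leads to the accepting state.
\item We have $X(c)=0$ for the first $k$ cells, and $X'(c)=X(c)$ for all outer
cells.
\item Consider a transfer in round $r$ that closes $c$ and opens $d$. Suppose it
is the first transfer of this round on track $i$, where block $i$ contains the
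work head before $\delta_r$ is executed. Then the block encoded by $X'(c)$ has
under the head the symbol that $\delta_r$ reads, and $X(d)$ encodes the result
of overwriting it as $\delta_r$ prescribes. In all other transfers,
$X(d)=X'(c)$.
\end{enumerate}
The label of the run is the word of the following filling: on inner cells,
$x=X$ and $x'=X'$, and $y_r,z_r\in\{-1,0,1\}$ are such that $a^{y_r}b^{z_r}$ is
the label of $\delta_r$.

Note that $\cB$ does not compare $X(c)$ with $X'(c)$ for inner cells. So a state
of $\cB$ only has to contain the position in the schedule, the current
transition, the state and head positions of $\cM$, one flag for (c), and at most
three numbers from $[0,D]$: one for the current transfer and two for the live
outer cells. There are polynomially many such states, and the transition labels
have polynomial length. Every transition advances in the schedule. We order the
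states by this position and add a first and a last state. The result is an
acyclic automaton that can be written down in logspace.

By Lemma~\ref{lem-filling} and (b), the label of an accepting run of $\cB$
represents $1$ if and only if $X(c)=X'(c)$ for all non-final cells and the
labels of $\delta_1,\ldots,\delta_T$ multiply to $1$. Suppose this is the case.
By induction on $r$, using (b) and (c), the numbers $X(c)$ of the $k$ cells that
are live at the start of round $r$ encode the work tape after
$\delta_1,\ldots,\delta_{r-1}$, and $\delta_r$ reads the correct symbol from it.
Together with (a), this says that $\delta_1,\ldots,\delta_T$ is a computation as
in Lemma~\ref{lem-machine}, so $w\in K$. Conversely, given such a computation,
let $\cB$ guess its transitions and the true block contents. This is an
accepting run whose label represents $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-middle}]
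The upper bound is Proposition~\ref{prop-upper}. Since $\Gamma$ is not chordal
and has no induced $\Cfour$, it has an induced cycle of some length $m\ge5$. The
graph group of this cycle is a subgroup of $\dG(\Gamma)$, and
Proposition~\ref{prop-lower} applies.
\end{proof}

This completes the proof of Theorem~\ref{thm-main}. In terms of deterministic
time, case (iii) gives the following.

\begin{cor}\label{cor-time}
Let $\Gamma$ be as in Theorem~\ref{thm-middle}. Subset sum for $\dG(\Gamma)$ can
be solved in time $n^{O(\log n)}$. If it can be solved in time $f(n)$ for a
non-decreasing function $f(n)\ge n$, then 3SAT with $v$ variables can be solved
in time $O(f(2^{O(\sqrt v)}))$.
\end{cor}
\begin{proof}
The first claim follows from Cook's simulation. For the second, consider the
language of satisfiable 3CNF formulas that are padded to a length $n$ such that
they have at most $\log^2n$ variables. It belongs to $\Aux(\log^2n)$, because an
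assignment fits on the work tape. A formula with $v$ variables and without
repeated clauses can be padded in this way to length $2^{O(\sqrt v)}$. Now apply
the reduction from Theorem~\ref{thm-middle}.
\end{proof}

\section{$\NP$-completeness of Integer-Valued Knapsack}

We turn to Theorem~\ref{thm-integer}. A \emph{mixed equation} has the form
\[ h_0\,g_1^{x_1}h_1\cdots g_k^{x_k}h_k=1, \]
where the variables are pairwise distinct and each is declared to range either
over $\Z$ or over $\{0,1\}$. Variables of the second kind are called
\emph{Boolean}.

\begin{lem}\label{lem-mixed}
If $\Gamma$ is not complete, then solvability of mixed equations over
$\dG(\Gamma)$ reduces to integer-valued knapsack for $\dG(\Gamma)$.
\end{lem}
\begin{proof}
Use Lemma~\ref{lem-markers} with $N=2k$, and put $u_i=\alpha_{2i-1}$ and
$v_i=\alpha_{2i}$. Apply $\varphi$ to all $g_i$ and $h_i$, which does not change
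the set of solutions. For each Boolean variable $x_i$, replace
$\varphi(g_i)^{x_i}$ by
\[ (\varphi(g_i)u_i)^{x_i}\;v_i^{y_i}\;(u_iv_i)^{z_i}\;(u_iv_i)^{-1} \]
with new variables $y_i,z_i$. Let all variables range over $\Z$. For
$(x_i,y_i,z_i)=(0,0,1)$ the displayed product is $1$, and for $(1,1,0)$ it is
$\varphi(g_i)$. It therefore suffices to show that only these two triples can
occur in a solution.

Given a solution, apply $\pi$ and then delete all basis elements other than
$u_i$ and $v_i$. We get $u_i^{x_i}v_i^{y_i}=(u_iv_i)^{1-z_i}$ in the free group
on $u_i,v_i$. The exponent sums show $x_i=y_i=1-z_i$. Both sides of
$u_i^{x_i}v_i^{x_i}=(u_iv_i)^{x_i}$ are freely reduced, and they coincide only
for $x_i\in\{0,1\}$.

Finally, an equation $h_0g_1^{x_1}h_1\cdots g_k^{x_k}h_k=1$ is equivalent to
$\prod_{i=1}^k(f_ig_if_i^{-1})^{x_i}=f_{k+1}^{-1}$, where
$f_i=h_0\cdots h_{i-1}$. This brings the new equation into the form
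\eqref{eq-main}.
\end{proof}

The next proof adapts the reduction in \cite[Section~7]{LZ}. It uses the
encoding of assignments by residues from \cite{SM} and an identity that goes
back to Aalbersberg and Hoogeboom \cite{AH}. We have to check that it remains
sound for negative exponents.

\begin{lem}\label{lem-P4}
Solvability of mixed equations over $\dG(\Pfour)$ is $\NP$-hard.
\end{lem}
\begin{proof}
Let $a,b,c,d$ be the vertices of $\Pfour$ in this order. Take a 3CNF formula
with $v$ variables, in which we may assume that some clause is not a tautology.
Let $p_1,\ldots,p_v$ be the first $v$ primes. An integer $N$ encodes the
assignment in which variable $i$ is true if and only if $p_i$ divides $N$. Every
assignment has an encoding. Whether $N$ satisfies a clause depends only on $N$
modulo the product $q$ of the at most three primes belonging to the clause. For
every clause, list the pairs $(q,r)$ such that $r\in[0,q-1]$ falsifies it. We
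obtain polynomially many pairs $(q_1,r_1),\ldots,(q_\ell,r_\ell)$ of polynomially
bounded numbers, with $\ell\ge1$. The formula is satisfiable if and only if some
$N\in\Z$ satisfies $N\not\equiv r_j\pmod{q_j}$ for all $j$.

The integers that are not congruent to $r_j$ modulo $q_j$ are exactly the values
of
\[ N_j=r_j+1+x_{j,1}+\cdots+x_{j,q_j-2}+q_jy_j \]
with Boolean variables $x_{j,i}$ and an integer variable $y_j$. Consider the
equation
\begin{equation}\label{eq-P4}
 \prod_{j=1}^{\ell}\bigl(a\,(bc)^{N_j}d\bigr)
 =b^{z_0}\Bigl(\prod_{j=1}^{\ell-1}ad\,(bc)^{z_j}\Bigr)\,ad\,c^{z_\ell}
\end{equation}
with integer variables $z_0,\ldots,z_\ell$. Expanding each $(bc)^{N_j}$ and
moving everything to one side turns it into a mixed equation.

Since $a(bc)^Nd=b^Nad\,c^N$, equation \eqref{eq-P4} holds if all $N_j$ and all
$z_j$ have the same value. Conversely, suppose that it holds, and apply
Lemma~\ref{lem-address} with $p=0$. The only vertex distant from $b$ is $d$, and
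the only vertex distant from $c$ is $a$. For $j\in[1,\ell]$, comparing
$\lambda_{b,j-1}$ on the two sides gives $N_j=z_{j-1}$, and comparing
$\lambda_{c,j}$ gives $N_j=z_j$. So $N_1=\cdots=N_\ell$. Hence \eqref{eq-P4} is
solvable if and only if the formula is satisfiable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-integer}]
As observed in \cite{LZ}, integer-valued knapsack reduces to knapsack by
replacing $g_i^{x_i}$ with $g_i^{x_i}(g_i^{-1})^{y_i}$, which can be done in
$\TCZero$. So the upper bounds follow from the classification of knapsack.
Hardness for $\TCZero$ already holds for the word problem of $\Z$. If $\Gamma$
is not complete, then subset sum is $\LogCFL$-hard, and it is $\NP$-hard if
$\Gamma$ has an induced $\Cfour$. Instances of subset sum are mixed equations,
so Lemma~\ref{lem-mixed} transfers both lower bounds. If $\Gamma$ has an induced
$\Pfour$, then $\NP$-hardness follows from Lemmas~\ref{lem-mixed}
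and~\ref{lem-P4}.
\end{proof}

\section{Open problems}

Our lower bound stores $O(\log n)$ bits in a single syllable, which requires
generators of infinite order. It would be interesting to classify subset sum for
graph products of cyclic groups in which finite and infinite vertex groups both
occur.

Proposition~\ref{prop-lower} applies to every finitely generated group that
contains the graph group of the pentagon. Examples are the mapping class groups
of orientable surfaces of genus $g$ with $p$ punctures and $3g-3+p\ge2$; see
\cite{Kaz}. We do not know whether subset sum belongs to $\Aux(\log^2n)$ for the
mapping class group of the sphere with five punctures.

\end{document}
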